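\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Bernstein's inequality in different metrics]
{The Sharp Bernstein Inequality in Different Metrics for Real and for Nonnegative Trigonometric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17, 42A05; Secondary 26D05, 30C10, 41A44}
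\keywords{Bernstein inequality; sharp constants; quasi-norms; nonnegative trigonometric polynomials; polar factor; logarithmic potential}

\begin{abstract}
For $0\le r\le\infty$, let $\norm{\cdot}_r$ be the integral mean of order $r$ over a period. We prove that every real trigonometric polynomial $T$ of degree at most $n$ satisfies
\[
 \frac{\norm{T^{(k)}}_s}{\norm{\cos}_s}\le n^k\,\frac{\norm{T}_t}{\norm{\cos}_t},
 \qquad 0\le s\le t\le\infty,\quad k\ge1 .
\]
This determines the best constant in Bernstein's inequality for all $s\le t$. The two edges $s=t$ and $t=\infty$ of this range are theorems of Zygmund and Arestov, and of Calder\'on--Klein, Taikov and Arestov--Glazyrina. For nonnegative $T$ we show that $\norm{\cos}_t$ may be replaced by $\norm{1+\cos}_t$, which is again sharp. We find all extremal polynomials when $t>0$. The corollaries include the sharp $L^r$ Bernstein inequality for nonnegative entire functions of exponential type and an $L^2$ form of Erd\H{o}s's arc-length theorem.
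\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein's inequality in different metrics and its consequences}

Write $\Tn$ for the space of real trigonometric polynomials of degree at most $n$, and put $\dd m(x)=\dd x/(2\pi)$ on $[0,2\pi)$. For a continuous $2\pi$-periodic function $f$, set
\[
 \norm f_r=\Bigl(\int|f|^r\dd m\Bigr)^{1/r}\quad(0<r<\infty),\qquad
 \norm f_0=\exp\int\log|f|\dd m,\qquad \norm f_\infty=\max|f|.
\]
It is a classical problem to find the least $C$ such that
\begin{equation}\label{eq:problem}
 \norm{T^{(k)}}_s\le C\norm T_t\qquad\text{for all }T\in\Tn;
\end{equation}
see \cite{AG12,Gor26} for its history. The constant has order $n^k$ exactly when $s\le t$. If complex coefficients are allowed, then in this range it equals $n^k$, by the case $s=t$, H\"older's inequality and the example $\e^{inx}$. A real polynomial with nonzero derivative cannot give equality in that use of H\"older's inequality, and the real problem with $s<t<\infty$ has remained open apart from special values of $s$. We solve it for all $s\le t$.

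\begin{thm}\label{thm:real}
Let $n,k\ge1$ be integers and let $0\le s\le t\le\infty$. Every $T\in\Tn$ satisfies
\begin{equation}\label{eq:real}
 \frac{\norm{T^{(k)}}_s}{\norm{\cos}_s}\le n^k\,\frac{\norm T_t}{\norm{\cos}_t}.
\end{equation}
Equality holds for $T(x)=a\cos(nx+\beta)$ with $a\ge0$ and $\beta\in\R$. If $t>0$, it holds for no other $T$.
\end{thm}

The same proof solves the problem on the cone of nonnegative polynomials. Here the statement appears to be new even for $0<s=t<\infty$.

\begin{thm}\label{thm:positive}
Let $n,k,s,t$ be as above. Every nonnegative $T\in\Tn$ satisfies
\begin{equation}\label{eq:positive}
 \frac{\norm{T^{(k)}}_s}{\norm{\cos}_s}\le n^k\,\frac{\norm T_t}{\norm{1+\cos}_t}.
\end{equation}
Equality holds for $T(x)=a(1+\cos(nx+\beta))$ with $a\ge0$ and $\beta\in\R$. If $t>0$, it holds for no other nonnegative $T$.
\end{thm}

The constants are explicit. We have $\norm{\cos}_0=\norm{1+\cos}_0=1/2$ and
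\[
 \norm{\cos}_r^r=\frac{\Gamma((r+1)/2)}{\sqrt\pi\,\Gamma(1+r/2)},\qquad
 \norm{1+\cos}_r^r=\frac{2^r\,\Gamma(r+1/2)}{\sqrt\pi\,\Gamma(r+1)},\qquad 0<r<\infty .
\]
For convex functionals we can also exhibit a quantity lying between the derivative and the polynomial.

\begin{thm}\label{thm:convex}
Let $T\in\Tn$ and $A=\sqrt{T^2+(T'/n)^2}$. For every even convex $\Phi\colon\R\to\R$,
\begin{equation}\label{eq:convex}
 \int\Phi(T'/n)\dd m\le\iint\Phi\bigl(A(x)\cos\theta\bigr)\dd m(\theta)\dd m(x)\le\int\Phi(T)\dd m .
\end{equation}
\end{thm}

The second inequality in \eqref{eq:convex} is classical, and our contribution is the first. Section~\ref{sec:applications} derives the following sharp statements from these theorems.
\begin{itemize}[leftmargin=*,itemsep=0.6ex]
\item If $f$ is entire of exponential type at most $\tau$ and nonnegative on $\R$, then
\[
 \norm{f'}_{L^r(\R)}\le\frac{\norm{\cos}_r}{\norm{1+\cos}_r}\,\tau\norm f_{L^r(\R)} .
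\]
The factor in front of $\tau$ is $2/\pi$ for $r=1$ and $1/\sqrt3$ for $r=2$.
\item If $P(z)=\sum_{j=0}^na_jz^j$, then the total variation of $|P|^2$ on the unit circle is at most $4n\sum|a_j|^2$.
\item Among all $T\in\Tn$ with a prescribed $L^2$ norm, the pure harmonics of degree $n$ have the longest graph. Erd\H{o}s \cite{Erd39} proved this for the uniform norm.
\end{itemize}

\subsection{Relation to previous work}

On the diagonal $s=t$, inequality \eqref{eq:real} is due to Bernstein for $t=\infty$, to Zygmund for $1\le t<\infty$ \cite[Chapter~X, \S3]{Zyg59}, and to Arestov \cite{Are81} for $0\le t<1$. The logarithmic case has its origin in work of de Bruijn and Springer \cite{BS47} and of Mahler \cite{Mah61}. On the edge $t=\infty$, Calder\'on and Klein \cite{CK51} and Taikov \cite{Tai65} treated $s\ge1$. Arestov and Glazyrina \cite{AG12} extended their result to $0\le s<1$ and to fractional derivatives. The case $s=1\le t$ goes back to Ligun; see \cite{KLB96}. The case $s=2\le t$ follows from Parseval's identity and the classical half of \eqref{eq:convex}. We know of no other case of \eqref{eq:real} in the literature. For $t=\infty$, inequality \eqref{eq:positive} follows from \eqref{eq:real} by subtracting a constant.

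Our starting point is Zhang's recent proof of Baernstein's conjecture \cite[Theorem~1.1]{Zha26}. In the present notation it shows that $\norm T_r/\norm{\cos}_r$ is nondecreasing in $r$ when all zeros of $T$ are real. Together with Arestov's theorem, this gives \eqref{eq:real} for such $T$. For general $T$ the monotonicity fails, as $T=1$ shows.

Zhang's key idea is the polar factorization $p=q(1+B)$, which also appears in his work with Lei \cite{LZ26}. The factor $q$ carries the size of the polynomial, and $B$ is a uniformly distributed phase. The dependence on the exponent is then governed by a kernel that involves neither the polynomial nor its degree. We use this factorization to reprove the logarithmic case of Arestov's theorem, and our kernel is likewise universal, although we use none of the results of \cite{Zha26}. When $T$ has nonreal zeros, the phase is no longer uniformly distributed. A uniform phase enters our proofs in two other ways: by subtracting a \emph{slower} harmonic with a random phase, and by averaging translates against the Fej\'er kernel.

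Three further devices are borrowed. Passing from the logarithmic mean to other means, by adding a harmonic of the top frequency and averaging over its phase, is the method of Arestov \cite{Are81} and of von Golitschek and Lorentz \cite{GL89}. The representation of $|y|^r$ by potentials of arcsine laws is familiar from the Ullman distribution \cite[Section~IV.5]{ST97}, and mixtures of arcsine laws also occur in \cite[Section~5]{Zha26}. The comparison of moments through a single sign change is standard \cite{KN63}. The step that allows two different exponents is the freedom to lower the frequency in Proposition~\ref{prop:comparison}.

\subsection{Proof strategy}

We treat Theorems~\ref{thm:real} and~\ref{thm:positive} together, with $\sigma=0$ for the first and $\sigma=1$ for the second.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*,itemsep=0.8ex]
\item \emph{Polar factorization.} We write $|T|=|q||1+B|$ and obtain $|T'|/n\le|q||1-B|$, where $B$ maps the disk into itself and $B(0)=0$. This compares the logarithmic means (Section~\ref{sec:polar}).
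\item \emph{A universal kernel.} We apply that comparison to $T$ minus a harmonic of frequency at most $n$, and average over the phase of the harmonic. This produces potentials $v$ of $T'/n$ and $V$ of $T$ with $v(\lambda)\le V(\mu)$ whenever $\lambda\le\mu$. Their Mellin transforms are the normalized means in the two theorems (Section~\ref{sec:kernel}).
\item \emph{Monotonicity.} A nondecreasing function therefore fits between $v$ and $V$. Its normalized Mellin transform is nondecreasing in the exponent (Section~\ref{sec:monotone}).
\item \emph{Limits and equality.} Section~\ref{sec:completion} assembles these facts and treats the endpoint exponents and the extremal polynomials.
\end{enumerate}
Theorem~\ref{thm:convex} is proved separately in Section~\ref{sec:phase}.

\section{The polar factor and the logarithmic mean}\label{sec:polar}

This section adapts the factorization of \cite[Proposition~2.2]{Zha26} to polynomials with nonreal zeros. Let $\D$ be the open unit disk. Real zeros are always counted in one period and with multiplicity.

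Let $T\in\Tn$ be nonzero, and let $P$ be the algebraic polynomial of degree at most $2n$ with
\begin{equation}\label{eq:P}
 P(\e^{ix})=\e^{inx}T(x).
\end{equation}
Replace every factor $z-\alpha$ of $P$ with $|\alpha|<1$ by $1-\bar\alpha z$. The result is a polynomial
\begin{equation}\label{eq:p}
 p(z)=p(0)\prod_{j=1}^{2n}(1-w_jz),\qquad p(0)\ne0,\quad |w_j|\le1,
\end{equation}
with $|p(\e^{ix})|=|T(x)|$. Some $w_j$ may vanish. All $w_j$ are unimodular if and only if $T$ has $2n$ real zeros.

\begin{prop}\label{prop:polar}
Define
\[
 q:=p-\frac{zp'}{2n},\qquad B:=\frac{zp'}{2nq}.
\]
Then $q$ has no zeros in $\D$, $B(\D)\subset\D$ and $B(0)=0$. For all but finitely many $z=\e^{ix}$,
\begin{equation}\label{eq:polar}
 |T(x)|=|q(z)|\,|1+B(z)|,\qquad \frac{|T'(x)|}n\le|q(z)|\,|1-B(z)|.
\end{equation}
At these points the second relation is an equality if $T$ has $2n$ real zeros, and is strict otherwise.
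\end{prop}

\begin{proof}
By \eqref{eq:p},
\[
 h(z):=1-\frac{zp'(z)}{np(z)}=\frac1{2n}\sum_{j=1}^{2n}\frac{1+w_jz}{1-w_jz}.
\]
Thus $\Rea h>0$ in $\D$ and $h(0)=1$. Since $q=p(1+h)/2$ and $B=(1-h)/(1+h)$, the assertions about $q$ and $B$ follow, and
\[
 q(1+B)=p,\qquad q(1-B)=ph .
\]
Let $z=\e^{ix}$ with $T(x)\ne0$. Then
\[
 \frac{T'(x)}{T(x)}=\frac{\mathrm d}{\mathrm dx}\log|p(\e^{ix})|=-\Ima\frac{zp'(z)}{p(z)}=n\Ima h(z).
\]
Consequently
\[
 |q(z)|^2|1-B(z)|^2=\frac{T'(x)^2}{n^2}+T(x)^2\Bigl(\frac1{2n}\sum_{j=1}^{2n}\frac{1-|w_j|^2}{|1-w_jz|^2}\Bigr)^2 .
\]
The last term vanishes exactly when all $w_j$ are unimodular.
\end{proof}

We recover the logarithmic case of Arestov's theorem, together with the information about equality that we need later.

\begin{cor}\label{cor:log}
Every $T\in\Tn$ satisfies $\norm{T'}_0\le n\norm T_0$. If $T\ne0$, equality holds if and only if $T$ has $2n$ real zeros. In that case the $n$th harmonic of $T$ has amplitude $\norm{2T}_0$.
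\end{cor}

\begin{proof}
Assume $T\ne0$. The polynomials $q(1+B)=p$ and $q(1-B)=2q-p$ have no zeros in $\D$ and take the same value at $0$. By Jensen's formula their geometric means on the circle agree. The first two assertions now follow from Proposition~\ref{prop:polar}. If $T$ has $2n$ real zeros, then $P$ has degree $2n$ and only unimodular zeros. Hence $\norm T_0$ is the modulus of its leading coefficient, which is half the amplitude of the $n$th harmonic.
\end{proof}

\section{A comparison of potentials}\label{sec:kernel}

\subsection{The universal kernel}

For $y\in\R$ and $\lambda\ge0$, define
\begin{equation}\label{eq:K}
 K(y,\lambda):=\int\log\bigl|2(y-\lambda\cos\theta)\bigr|\dd m(\theta).
\end{equation}
Jensen's formula for the polynomial $\lambda z^2-2yz+\lambda$ gives
\begin{equation}\label{eq:K-explicit}
 K(y,\lambda)=
 \begin{cases}
 \log\lambda,&|y|\le\lambda,\\[2pt]
 \log\bigl(|y|+\sqrt{y^2-\lambda^2}\bigr),&|y|>\lambda.
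 \end{cases}
\end{equation}
In particular, $K$ is continuous for $\lambda>0$. If $f$ is continuous and $2\pi$-periodic and $\lambda>0$, then
\begin{equation}\label{eq:K-support}
 \int K(f,\lambda)\dd m\ge\log\lambda,\quad\text{with equality if and only if }\norm f_\infty\le\lambda .
\end{equation}

\subsection{Slower harmonics}

The next proposition is the main step of the proof.

\begin{prop}\label{prop:comparison}
Let $T\in\Tn$, $c\in\R$, $\mu>0$ and $0\le\lambda\le\mu$. Then
\begin{equation}\label{eq:comparison}
 \int K(T'/n,\lambda)\dd m\le\int K(T-c,\mu)\dd m .
\end{equation}
\end{prop}

\begin{proof}
The left side is continuous in $\lambda>0$. We may therefore assume that $\lambda/\mu=j/l$ with integers $0\le j\le l$ and $l\ge1$. For $\theta\in\R$, put
\[
 F_\theta(x):=T(lx)-c-\mu\cos(jnx+\theta).
\]
Since $j\le l$, we have $F_\theta\in\mathcal T_{ln}$. Moreover,
\[
 \frac{F_\theta'(x)}{ln}=\frac{T'(lx)}n+\lambda\sin(jnx+\theta).
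\]
Corollary~\ref{cor:log}, in degree $ln$, gives
\[
 \int\log\Bigl|2\Bigl(\frac{T'(lx)}n+\lambda\sin(jnx+\theta)\Bigr)\Bigr|\dd m(x)
 \le\int\log\bigl|2\bigl(T(lx)-c-\mu\cos(jnx+\theta)\bigr)\bigr|\dd m(x).
\]
Integrate with respect to $\dd m(\theta)$. Both integrands are bounded above, so Tonelli's theorem allows us to integrate in $\theta$ first. For fixed $x$, the phase $jnx+\theta$ is uniformly distributed. Hence
\[
 \int K\bigl(T'(lx)/n,\lambda\bigr)\dd m(x)\le\int K\bigl(T(lx)-c,\mu\bigr)\dd m(x).
\]
The map $x\mapsto lx$, taken modulo $2\pi$, preserves $m$. This proves \eqref{eq:comparison}.
\end{proof}

\subsection{A positive decomposition of the powers}

We shall use the elementary identity
\begin{equation}\label{eq:mellin-log}
 r^2\int_0^\infty\bigl(\log\max\{a,\lambda\}-\log\lambda\bigr)\lambda^{r-1}\dd\lambda=a^r,\qquad a,r>0 .
\end{equation}
The next lemma shows that the kernel $K$ produces exactly the constants in our theorems.

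\begin{lem}\label{lem:mellin}
Let $0<r<\infty$. Suppose that either $\sigma=0$ and $y\in\R$, or $\sigma=1$ and $y\ge0$. Then
\begin{equation}\label{eq:mellin}
 r^2\int_0^\infty\bigl(K(y-\sigma\lambda,\lambda)-\log\lambda\bigr)\lambda^{r-1}\dd\lambda
 =\frac{|y|^r}{\norm{\sigma+\cos}_r^r}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:K-explicit}, the expression in parentheses is nonnegative and depends only on $|y|/\lambda$. It vanishes for $\lambda\ge|y|$ and is $O(\log(1/\lambda))$ as $\lambda\to0$. Thus the left side equals $C|y|^r$ for a finite constant $C=C(r,\sigma)$.

To find $C$, put $y=\sigma+\cos x$ and integrate in $x$. After the substitution $\theta\mapsto x+\theta$ in \eqref{eq:K},
\[
 \int K(\sigma+\cos x-\sigma\lambda,\lambda)\dd m(x)
 =\iint\log\bigl|2\bigl(\sigma(1-\lambda)+\cos x-\lambda\cos(x+\theta)\bigr)\bigr|\dd m(x)\dd m(\theta).
\]
As a function of $x$, the difference $\cos x-\lambda\cos(x+\theta)$ is a harmonic of amplitude $|1-\lambda\e^{i\theta}|\ge|\sigma(1-\lambda)|$. By \eqref{eq:K-explicit}, the inner integral equals $\log|1-\lambda\e^{i\theta}|$. The double integral is therefore $\log\max\{1,\lambda\}$. Tonelli's theorem and \eqref{eq:mellin-log} with $a=1$ now give $C\norm{\sigma+\cos}_r^r=1$.
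\end{proof}

\section{Monotonicity in the exponent}\label{sec:monotone}

For a measurable function $u$ on $(0,\infty)$ with $u(\lambda)\ge\log\lambda$, define
\[
 N_u(r):=\Bigl(r^2\int_0^\infty\bigl(u(\lambda)-\log\lambda\bigr)\lambda^{r-1}\dd\lambda\Bigr)^{1/r},\qquad 0<r<\infty .
\]
The following statement no longer involves a polynomial or a degree.

\begin{lem}\label{lem:monotone}
Let $u\colon(0,\infty)\to\R$ be nondecreasing and bounded below. Suppose that $u(\lambda)\ge\log\lambda$ for all $\lambda$, with equality for all large $\lambda$. Then $N_u$ is finite, positive and nondecreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
Finiteness and positivity hold because $u$ is bounded near $0$. Fix $0<s<t<\infty$, and set
\[
 a:=N_u(s),\qquad \Delta(\lambda):=u(\lambda)-\log\max\{a,\lambda\}.
\]
By \eqref{eq:mellin-log},
\begin{equation}\label{eq:Delta}
 N_u(r)^r-a^r=r^2\int_0^\infty\Delta(\lambda)\lambda^{r-1}\dd\lambda,\qquad r>0,
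\end{equation}
and this quantity vanishes at $r=s$. The function $\Delta$ is nondecreasing on $(0,a]$ and nonnegative on $[a,\infty)$. So there is $\lambda_0\in[0,a]$ such that $\Delta\le0$ on $(0,\lambda_0)$ and $\Delta\ge0$ on $(\lambda_0,\infty)$. Using \eqref{eq:Delta} at $r=t$ and at $r=s$, we obtain
\[
 N_u(t)^t-a^t=t^2\int_0^\infty\Delta(\lambda)\bigl(\lambda^{t-s}-\lambda_0^{t-s}\bigr)\lambda^{s-1}\dd\lambda\ge0 .\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

Let $\sigma\in\{0,1\}$ and $T\in\Tn$, with $T\ge0$ if $\sigma=1$. For constant $T$ both inequalities are trivial, and they are strict unless $T=0$. We assume from now on that $T$ is not constant. Define
\[
 v(\lambda):=\int K(T'/n,\lambda)\dd m\quad(\lambda\ge0),\qquad
 V(\lambda):=\int K(T-\sigma\lambda,\lambda)\dd m\quad(\lambda>0).
\]
Both functions are continuous on $(0,\infty)$, and $v(0)=\log\norm{2T'/n}_0$ is finite. Lemma~\ref{lem:mellin} and Tonelli's theorem give
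\begin{equation}\label{eq:Nv}
 N_v(r)=\frac{\norm{T'}_r}{n\norm{\cos}_r},\qquad
 N_V(r)=\frac{\norm T_r}{\norm{\sigma+\cos}_r},\qquad 0<r<\infty .
\end{equation}
Proposition~\ref{prop:comparison}, with $c=\sigma\mu$, gives
\begin{equation}\label{eq:vV}
 v(\lambda)\le V(\mu)\qquad(0\le\lambda\le\mu,\ \mu>0).
\end{equation}

\subsection{The inequalities}

\begin{proof}[Proof of \eqref{eq:real} and \eqref{eq:positive}]
Put $u(\lambda):=\inf_{\mu\ge\lambda}V(\mu)$. This function is nondecreasing. By \eqref{eq:vV} and \eqref{eq:K-support},
\[
 u(\lambda)\ge v(0),\qquad \log\lambda\le v(\lambda)\le u(\lambda)\le V(\lambda)\qquad(\lambda>0).
\]
For $\lambda\ge\norm T_\infty$ we have $\norm{T-\sigma\lambda}_\infty\le\lambda$, so $u(\lambda)=V(\lambda)=\log\lambda$. Lemma~\ref{lem:monotone} applies, and for $0<s\le t<\infty$ it yields
\begin{equation}\label{eq:chain}
 \frac{\norm{T'}_s}{n\norm{\cos}_s}=N_v(s)\le N_u(s)\le N_u(t)\le N_V(t)=\frac{\norm T_t}{\norm{\sigma+\cos}_t}.
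\end{equation}
For a nonzero trigonometric polynomial $f$, the mean $\norm f_r$ tends to $\norm f_0>0$ as $r\to0$ and to $\norm f_\infty$ as $r\to\infty$. The inequality between the outer terms of \eqref{eq:chain} therefore extends to $0\le s\le t\le\infty$. This is the case $k=1$.

Applying the case $\sigma=0$, $t=s$ to $T',\dots,T^{(k-1)}$ gives
\begin{equation}\label{eq:iterate}
 \norm{T^{(k)}}_s\le n^{k-1}\norm{T'}_s,
\end{equation}
and the general case follows.
\end{proof}

\subsection{The cases of equality}

Direct substitution shows that $T=a(\sigma+\cos(nx+\beta))$ gives equality. For the converse we use the equality case of Bernstein's inequality \cite[Chapter~X, \S3]{Zyg59}: if $U\in\Tn$ and
\begin{equation}\label{eq:bernstein-equality}
 \norm U_\infty\le b,\qquad\norm{U'}_\infty\ge nb,
\end{equation}
then $U=b\cos(nx+\beta)$ for some $\beta$.

\begin{proof}[Proof of the equality statements]
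Suppose that $t>0$ and that equality holds. By \eqref{eq:iterate}, it also holds with $k=1$. Put
\[
 a:=\frac{\norm{T'}_s}{n\norm{\cos}_s}=\frac{\norm T_t}{\norm{\sigma+\cos}_t}>0 .
\]
If $t=\infty$, then $\norm T_\infty=(1+\sigma)a$, and hence
\begin{equation}\label{eq:V-infinity}
 \norm{T-\sigma\lambda}_\infty\le\lambda\quad\text{and}\quad V(\lambda)=\log\lambda\qquad\text{for all }\lambda\ge a .
\end{equation}

\smallskip\noindent\emph{Case 1: $0<s\le t<\infty$.}
Equality throughout \eqref{eq:chain} forces $v=u=V$ almost everywhere. By continuity, $v=V$ on $(0,\infty)$. Let $b=\norm{T'}_\infty/n$. By \eqref{eq:K-support} we have $V(b)=v(b)=\log b$, and then $\norm{T-\sigma b}_\infty\le b$. So $U=T-\sigma b$ satisfies \eqref{eq:bernstein-equality}.

\smallskip\noindent\emph{Case 2: $s>0$ and $t=\infty$.}
We claim that $\norm{T'}_\infty\ge na$. For $s=\infty$ this is the definition of $a$. For $s<\infty$, relations \eqref{eq:vV} and \eqref{eq:V-infinity} give $v(\lambda)\le\log\max\{a,\lambda\}$. Since $N_v(s)=a$, identity \eqref{eq:mellin-log} and continuity show that equality holds for all $\lambda>0$. Thus $v(\lambda)>\log\lambda$ for $\lambda<a$, and \eqref{eq:K-support} proves the claim. So $U=T-\sigma a$ satisfies \eqref{eq:bernstein-equality} with $b=a$.

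\smallskip\noindent\emph{Case 3: $s=0$.}
Here $v(0)=\log a$. By \eqref{eq:vV} and \eqref{eq:K-support}, $V(\lambda)\ge\log\max\{a,\lambda\}$. If $t<\infty$, then $N_V(t)=a$ forces equality for all $\lambda$, so $V(a)=\log a$. If $t=\infty$, the same conclusion is part of \eqref{eq:V-infinity}. Hence $U:=T/a-\sigma$ satisfies
\[
 \norm U_\infty\le1,\qquad\norm{2U'/n}_0=1 .
\]
By Corollary~\ref{cor:log}, $\log\norm{2(U-\cos\theta)}_0\ge0$ for every constant $\theta$. The mean of this quantity over $\theta$ is $\int K(U,1)\dd m=0$. So equality holds for some $\theta$, and Corollary~\ref{cor:log} gives
\[
 U(x)=\cos(nx+\beta)+R(x),\qquad R\in\mathcal T_{n-1}.
\]
Let $x_j=(j\pi-\beta)/n$ for $0\le j<2n$. The alternating sum over these points annihilates $\mathcal T_{n-1}$, so $\sum_j(-1)^jU(x_j)=2n$. Since $|U|\le1$, we get $U(x_j)=(-1)^j$ for every $j$. Then $R$ has $2n$ zeros in a period, and $R=0$.
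\end{proof}

Theorems~\ref{thm:real} and~\ref{thm:positive} are now proved.

\section{The polar factor as an amplitude}\label{sec:phase}

Put $S=T'/n$. The polar factor of the polynomial $P$ in \eqref{eq:P} is
\[
 P(z)-\frac{zP'(z)}{2n}=\frac{\e^{inx}}2\bigl(T(x)+iS(x)\bigr),\qquad z=\e^{ix},
\]
so the function $A$ in Theorem~\ref{thm:convex} is twice its modulus. We recover $S$ from this factor by an average in which the phase is exactly uniform.

Consider the Fej\'er kernel $\varphi(y)=\sin^2y/(\pi y^2)$. It is a probability density on $\R$, and
\begin{equation}\label{eq:fejer}
 \widehat\varphi(\eta):=\int_\R\varphi(y)\e^{i\eta y}\dd y=\max\Bigl\{1-\frac{|\eta|}2,0\Bigr\},\qquad
 \sum_{j\in\Z}\varphi(y+j\pi)=\frac1\pi .
\end{equation}

\begin{lem}\label{lem:fejer}
For $T\in\Tn$ and $x,\theta\in\R$,
\begin{align}
 S(x)&=\int_\R\Bigl(T\bigl(x+\tfrac yn\bigr)\sin y+S\bigl(x+\tfrac yn\bigr)\cos y\Bigr)\varphi(y)\dd y,\label{eq:average}\\
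 T(x)\cos\theta+S(x)\sin\theta&=\pi\sum_{j\in\Z}(-1)^j\varphi(\theta+j\pi)\,T\bigl(x+\tfrac{\theta+j\pi}n\bigr).\label{eq:riesz}
\end{align}
\end{lem}

Formula \eqref{eq:riesz} is the interpolation formula of M.~Riesz and Boas; see \cite[Chapter~11]{Boa54}.

\begin{proof}
By linearity it suffices to check both formulas at $x=0$ for $T(x)=\e^{in\xi x}$ with $|\xi|\le1$. Then $S=i\xi T$. Since
\[
 \sin y+i\xi\cos y=\frac i2\bigl((1+\xi)\e^{-iy}-(1-\xi)\e^{iy}\bigr),
\]
the right side of \eqref{eq:average} equals
\[
 \frac i2\bigl((1+\xi)\widehat\varphi(\xi-1)-(1-\xi)\widehat\varphi(\xi+1)\bigr)=\frac i4\bigl((1+\xi)^2-(1-\xi)^2\bigr)=i\xi .
\]
By Poisson summation, the right side of \eqref{eq:riesz} equals
\[
 \sum_{l\text{ odd}}\widehat\varphi(\xi-l)\e^{il\theta}=\frac{1+\xi}2\e^{i\theta}+\frac{1-\xi}2\e^{-i\theta}=\cos\theta+i\xi\sin\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
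Let $J(\theta)=\int\Phi(T\cos\theta+S\sin\theta)\dd m$. Since $\Phi$ is even, $J$ has period $\pi$. Its mean over a period is the middle term of \eqref{eq:convex}. Apply Jensen's inequality to \eqref{eq:average}, integrate in $x$, and use \eqref{eq:fejer}:
\[
 \int\Phi(S)\dd m\le\int_\R J\Bigl(\frac\pi2-y\Bigr)\varphi(y)\dd y=\frac1\pi\int_0^\pi J(\theta)\dd\theta .
\]
This is the first inequality. The weights $\pi\varphi(\theta+j\pi)$ in \eqref{eq:riesz} are nonnegative and sum to $1$. Jensen's inequality therefore gives $J(\theta)\le\int\Phi(T)\dd m$ for every $\theta$, which proves the second.
\end{proof}

\section{Consequences and related extremal problems}\label{sec:applications}

Set $\kappa_r:=\norm{\cos}_r/\norm{1+\cos}_r$. Thus
\[
 \kappa_0=1,\qquad\kappa_1=\frac2\pi,\qquad\kappa_2=\frac1{\sqrt3},\qquad\kappa_\infty=\frac12 .
\]

\subsection{Nonnegative entire functions}

The diagonal case of Theorem~\ref{thm:positive} passes to the real line.

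\begin{cor}\label{cor:entire}
Let $0<r<\infty$ and $\tau>0$. Let $f\in L^r(\R)$ be entire of exponential type at most $\tau$ and nonnegative on $\R$. Then
\[
 \norm{f'}_{L^r(\R)}\le\kappa_r\,\tau\norm f_{L^r(\R)},
\]
and the constant is sharp. In particular, if the characteristic function of a probability distribution vanishes outside $[-\tau,\tau]$, then its continuous density has total variation at most $2\tau/\pi$.
\end{cor}

\begin{proof}
The function $f$ and each of its derivatives are bounded on $\R$ \cite[Chapters~6 and~11]{Boa54}. Fix a Schwartz function $\eta$ with $0\le\eta\le\eta(0)=1$ and spectrum in $[-1,1]$. Then $f_\varepsilon(x)=f(x)\eta(\varepsilon x)$ is a nonnegative Schwartz function with spectrum in $[-\tau-\varepsilon,\tau+\varepsilon]$.

Let $L=2\pi n/(\tau+\varepsilon)$ and $F(x)=\sum_{j\in\Z}f_\varepsilon(x+jL)$. By Poisson summation, $F$ is a nonnegative trigonometric polynomial of degree at most $n$ in the variable $2\pi x/L$. Theorem~\ref{thm:positive} gives
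\[
 \int_{-L/2}^{L/2}|F'|^r\dd x\le\kappa_r^r(\tau+\varepsilon)^r\int_{-L/2}^{L/2}F^r\dd x .
\]
On this interval, $F-f_\varepsilon$ and $F'-f_\varepsilon'$ are $O(L^{-M})$ for every $M$. Letting $n\to\infty$ gives the same inequality for $f_\varepsilon$ on $\R$. Now let $\varepsilon\to0$, using Fatou's lemma on the left and $f_\varepsilon\le f$ on the right.

For sharpness, take $f(x)=\eta(\varepsilon x)\bigl(1+\cos((\tau-\varepsilon)x)\bigr)$. As $\varepsilon\to0$,
\[
 \varepsilon\int_\R f^r\dd x\to\norm{1+\cos}_r^r\int_\R\eta^r\dd x,\qquad
 \varepsilon\int_\R|f'|^r\dd x\to\tau^r\norm{\cos}_r^r\int_\R\eta^r\dd x .
\]
The statement about densities is the case $r=1$.
\end{proof}

\subsection{Polynomials on the unit circle}

\begin{cor}\label{cor:variation}
Every complex polynomial $P(z)=\sum_{j=0}^na_jz^j$ with $n\ge1$ satisfies
\[
 \int_0^{2\pi}\Bigl|\frac{\mathrm d}{\mathrm dx}|P(\e^{ix})|^2\Bigr|\dd x\le4n\sum_{j=0}^n|a_j|^2 .
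\]
Suppose that $P\ne0$ has $n$ distinct unimodular zeros, and let $M_1,\dots,M_n$ be the maxima of $|P|$ on the arcs between them. Then
\[
 \frac1n\sum_{j=1}^nM_j^2\le2\sum_{j=0}^n|a_j|^2 .
\]
Both inequalities are equalities for $P(z)=1+z^n$.
\end{cor}

\begin{proof}
Apply \eqref{eq:positive} with $k=s=t=1$ to $T(x)=|P(\e^{ix})|^2\in\Tn$, whose mean is $\sum|a_j|^2$. For the second inequality, note that the variation of $T$ on the $j$th arc is at least $2M_j^2$.
\end{proof}

The O'Hara--Rodriguez inequality \cite{OR74} states that $2\sum|a_j|^2\le\max_jM_j^2$ for such $P$. Thus $2\sum|a_j|^2$ lies between the average and the largest of the numbers $M_j^2$.

\subsection{Arc length}

The case $t=\infty$ of the next statement is Erd\H{o}s's theorem \cite{Erd39}.

\begin{cor}\label{cor:length}
Let $2\le t\le\infty$, and let $T\in\Tn$ satisfy $\norm T_t\le a\norm{\cos}_t$. Then
\[
 \int_0^{2\pi}\sqrt{1+T'(x)^2}\dd x\le\int_0^{2\pi}\sqrt{1+a^2n^2\sin^2nx}\dd x .
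\]
\end{cor}

\begin{proof}
For $t<\infty$, the second inequality in \eqref{eq:convex} with $\Phi(y)=|y|^t$ gives $\norm A_t\norm{\cos}_t\le\norm T_t$. This persists in the limit $t=\infty$. Hence $\norm A_2\le\norm A_t\le a$. Now use the first inequality with $\Phi(y)=\sqrt{1+n^2y^2}$, followed by the concavity of the square root:
\[
 \int\sqrt{1+T'^2}\dd m\le\iint\sqrt{1+n^2A(x)^2\cos^2\theta}\dd m(x)\dd m(\theta)
 \le\int\sqrt{1+n^2a^2\cos^2\theta}\dd m(\theta).\qedhere
\]
\end{proof}

\subsection{Fractional and conjugate derivatives}

For $\alpha>0$ and $\gamma\in\R$, let $D^\alpha_\gamma$ multiply $\e^{ijx}$ by $|j|^\alpha\e^{i\gamma\operatorname{sgn}j}$. The choice $\gamma=\alpha\pi/2$ gives the Weyl derivative. The Bernstein--Szeg\H{o} inequality \cite{Koz98} states that
\begin{equation}\label{eq:szego}
 \norm{D^\alpha_\gamma T}_t\le n^\alpha\norm T_t\qquad(T\in\Tn,\ \alpha\ge1,\ \gamma\in\R,\ 1\le t\le\infty).
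\end{equation}

\begin{cor}\label{cor:fractional}
Let $\alpha\ge2$, $\gamma\in\R$, $1\le t\le\infty$ and $0\le s\le t$. Every $T\in\Tn$ satisfies
\[
 \frac{\norm{D^\alpha_\gamma T}_s}{\norm{\cos}_s}\le n^\alpha\,\frac{\norm T_t}{\norm{\cos}_t},
\]
with equality for $T(x)=\cos nx$.
\end{cor}

\begin{proof}
We have $D^\alpha_\gamma T=U'$ with $U=D^{\alpha-1}_{\gamma-\pi/2}T\in\Tn$. Apply Theorem~\ref{thm:real} to $U$, and then \eqref{eq:szego} with order $\alpha-1$.
\end{proof}

This argument does not cover the orders $1<\alpha<2$ or the first conjugate derivative. We do not know whether the same constant is valid for them when $s<t<\infty$.

\begin{thebibliography}{KLB96}

\bibitem[Are81]{Are81} V.~V.~Arestov, \emph{On integral inequalities for trigonometric polynomials and their derivatives}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 3--22.

\bibitem[AG12]{AG12} V.~V.~Arestov and P.~Yu.~Glazyrina, \emph{Sharp integral inequalities for fractional derivatives of trigonometric polynomials}, J. Approx. Theory \textbf{164} (2012), 1501--1512.

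\bibitem[Boa54]{Boa54} R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem[BS47]{BS47} N.~G.~de Bruijn and T.~A.~Springer, \emph{On the zeros of composition-polynomials}, Indag. Math. \textbf{9} (1947), 406--414.

\bibitem[CK51]{CK51} A.~P.~Calder\'on and G.~Klein, \emph{On an extremum problem concerning trigonometrical polynomials}, Studia Math. \textbf{12} (1951), 166--169.

\bibitem[Erd39]{Erd39} P.~Erd\H{o}s, \emph{An extremum-problem concerning trigonometric polynomials}, Acta Sci. Math. (Szeged) \textbf{9} (1939), 113--115.

\bibitem[GL89]{GL89} M.~von Golitschek and G.~G.~Lorentz, \emph{Bernstein inequalities in $L_p$, $0\le p\le+\infty$}, Rocky Mountain J. Math. \textbf{19} (1989), 145--156.

\bibitem[Gor26]{Gor26} D.~V.~Gorbachev, \emph{Sharp Bernstein--Nikolskii inequalities for polynomials and entire functions of exponential type}, arXiv:2609.32072.

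\bibitem[KN63]{KN63} S.~Karlin and A.~Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem[KLB96]{KLB96} N.~P.~Korneichuk, A.~A.~Ligun and V.~F.~Babenko, \emph{Extremal Properties of Polynomials and Splines}, Nova Science, New York, 1996.

\bibitem[Koz98]{Koz98} A.~I.~Kozko, \emph{The exact constants in the Bernstein--Zygmund--Szeg\H{o} inequalities with fractional derivatives and the Jackson--Nikolskii inequality for trigonometric polynomials}, East J. Approx. \textbf{4} (1998), 391--416.

\bibitem[LZ26]{LZ26} J.~Lei and T.~Zhang, \emph{Proof of the Agler--McCarthy entropy conjecture}, arXiv:2605.03949.

\bibitem[Mah61]{Mah61} K.~Mahler, \emph{On the zeros of the derivative of a polynomial}, Proc. Roy. Soc. London Ser. A \textbf{264} (1961), 145--154.

\bibitem[OR74]{OR74} P.~J.~O'Hara and R.~S.~Rodriguez, \emph{Some properties of self-inversive polynomials}, Proc. Amer. Math. Soc. \textbf{44} (1974), 331--335.

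\bibitem[ST97]{ST97} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem[Tai65]{Tai65} L.~V.~Taikov, \emph{A generalization of an inequality of S.~N.~Bernstein}, Trudy Mat. Inst. Steklov. \textbf{78} (1965), 43--47.

\bibitem[Zha26]{Zha26} T.~Zhang, \emph{Baernstein's quasi-norm monotonicity conjecture for polynomials with unimodular zeros}, arXiv preprint, October 2026.

\bibitem[Zyg59]{Zyg59} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Vol.~II, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
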